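\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Y}{\mathrm Y}
\newcommand{\proj}{d^\pi}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Genericity beyond purely exponential growth]{Genericity of contracting elements beyond purely exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-elementary group act properly on a proper geodesic metric space, with a contracting element and finite critical exponent $\omega$. Yang proved that the ball of radius $n$ contains $o(e^{\omega n})$ non-contracting elements, so that contracting elements are generic when the growth is purely exponential. We prove the bound $O(e^{\omega n}/\mathcal P(n))$, where $\mathcal P(n)$ is the partial sum of the Poincar\'e series at $\omega$. Contracting elements are therefore generic as soon as balls grow faster than $e^{\omega n}/\sqrt n$.

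For every divergent action, we prove that contracting elements are generic outside a set of radii of density zero. Examples show that the bound, both growth thresholds and the size of the exceptional set are optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Main results on genericity}
An isometry is called contracting if its orbits are quasi-geodesics, and geodesics that stay away from an orbit have uniformly bounded projection to it. Such isometries bring some of the geometry of negative curvature to spaces that need not be hyperbolic. Familiar examples are:
\begin{itemize}
\item loxodromic isometries of Gromov hyperbolic spaces;
\item rank-1 isometries of proper CAT(0) spaces \cite{BF};
\item pseudo-Anosov mapping classes acting on Teichm\"uller space \cite{Minsky}.
\end{itemize}

Throughout the paper, $G$ is a non-elementary (that is, not virtually cyclic) group acting properly by isometries on a proper geodesic metric space $(\Y,d)$ with a contracting element. Fix $o\in\Y$, and write $|g|=d(o,go)$ and $N(o,n)=\{g\in G:|g|\le n\}$. We assume that the critical exponent
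$$\omega=\limsup_{n\to\infty}\frac{\log\sharp N(o,n)}{n}$$
is finite. It is positive, because $G$ contains a non-abelian free subgroup. Let $\NC$ be the set of non-contracting elements, and put
$$\nu(n)=\frac{\sharp(N(o,n)\cap\NC)}{\sharp N(o,n)}.$$
Contracting elements are \emph{generic} if $\nu(n)\to0$. Yang \cite{Y2} raised the following question.

\begin{quest}
Are contracting elements generic for every such action?
\end{quest}

To compare the answers, we measure the growth of the action by
$$u(n)=e^{-\omega n}\,\sharp N(o,n)\qquad\text{and}\qquad \PP(n)=\sum_{g\in N(o,n)}e^{-\omega|g|}.$$
We write $a\prec b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\prec a$. One always has $u(n)\prec1$ and $\PP(n)\asymp\sum_{j\le n}u(j)$. The action has \emph{purely exponential growth} if $u(n)\asymp1$. It is \emph{divergent} if $\PP(n)\to\infty$, and \emph{convergent} otherwise.

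The main theorem of \cite{Y2} says that $\sharp(N(o,n)\cap\NC)=o(e^{\omega n})$ for every proper action, and that $\nu(n)$ decays exponentially for statistically convex-cocompact actions. The first statement gives genericity under purely exponential growth, with no rate. It gives no information on $\nu(n)$ when $u(n)\to0$. Our first theorem strengthens this statement, with no further hypothesis on the action.

\begin{mainthm}\label{ThmA}
For all $n\ge1$,
\begin{equation}\label{MainEQ}
\sum_{h\in\NC}\min\{|h|,n\}\,e^{-\omega|h|}\ \prec\ \frac{n}{\PP(n)}.
\end{equation}
In particular,
\begin{equation}\label{BallEQ}
\sharp\big(N(o,n)\cap\NC\big)\ \prec\ \frac{e^{\omega n}}{\PP(n)}.
\end{equation}
\end{mainthm}

The case $n=1$ of \eqref{MainEQ} already implies the bound $o(e^{\omega n})$. The next theorem answers the Question for much larger classes of actions than those of purely exponential growth.

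\begin{mainthm}\label{ThmB}
\leavevmode
\begin{enumerate}
\item If $\sqrt n\,u(n)\to\infty$, then contracting elements are generic. If $u(n)\succ n^{\alpha-1}$ with $1/2<\alpha<1$, then $\nu(n)\prec n^{1-2\alpha}$. If the growth is purely exponential, then $\sum_n n\,\nu(n)<\infty$.
\item If the action is divergent, then contracting elements are generic \emph{at almost every radius}: there is a set $B\subset\mathbb N$ of density zero such that $\nu(n)\to0$ as $n\to\infty$ outside $B$.
\end{enumerate}
\end{mainthm}

We record two special cases. Consider the mapping class group of a closed surface of genus at least two, acting on Teichm\"uller space. Its contracting elements are the pseudo-Anosov elements \cite{Minsky,Y2}. A subgroup is \emph{sufficiently large} if it contains two independent ones.

\begin{thm}[Mod]
In a sufficiently large subgroup, pseudo-Anosov elements are generic for the Teichm\"uller metric if $\sqrt n\,u(n)\to\infty$. They are generic at almost every radius if the subgroup is divergent.
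\end{thm}

On a CAT($-1$) space, the contracting isometries are the hyperbolic ones. By Roblin \cite{Roblin}, finiteness of the Bowen--Margulis--Sullivan measure implies purely exponential growth.

\begin{thm}[CAT($-1$)]
Suppose that $\Y$ is CAT($-1$). If $G$ is divergent, then hyperbolic elements are generic at almost every radius. If the Bowen--Margulis--Sullivan measure is finite, then the proportion of non-hyperbolic elements in $N(o,n)$ is $o(1/n)$.
\end{thm}

\subsection{Optimality}
One would like to remove the exceptional radii from Theorem \ref{ThmB}, or to remove divergence. Neither is possible, even for a virtually free group.

\begin{mainthm}\label{ThmC}
Each of the following is realized by a proper action of $\mathbb Z*\mathbb Z_2$, with a contracting element, on a locally finite metric graph. The functions $\phi$ and $\psi$ are non-negative.
\begin{enumerate}
\item Given $1/2\le\alpha<1$, we have $u(n)\succ n^{\alpha-1}$, $\PP(n)\asymp n^\alpha$ and $\limsup n^{2\alpha-1}\nu(n)>0$.
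\item Given $\phi$ with $\sum n\phi(n)<\infty$, the growth is purely exponential and $\nu(n)\succ\phi(n)$.
\item Given $\psi$ with $\psi(n)=o(n)$, the action is divergent and, for infinitely many $N$, we have $\nu(n)\ge1/80$ whenever $N-\psi(N)\le n\le N$.
\item Given $\varepsilon>0$ and $\phi$ with $\sum\phi(n)<\infty$, we have $u(n)\succ\phi(n)$ and $\nu(n)\ge1-\varepsilon$ for every $n$.
\end{enumerate}
\end{mainthm}

By (1) and (2), the bound \eqref{BallEQ} and the rates in Theorem \ref{ThmB} are sharp. The case $\alpha=1/2$ shows that genericity can fail when $u(n)\succ n^{-1/2}$. By (3), the number of exceptional radii up to $N$ admits no general bound better than $o(N)$. Finally, (4) and Theorem \ref{ThmB} give an exact criterion: \emph{a lower bound $u(n)\succ\phi(n)$ forces genericity at almost every radius if and only if $\sum\phi(n)=\infty$.}

The proofs are guided by renewal theory. Give $g$ the weight $e^{-\omega|g|}$, and think of $[o,go]$ as a trajectory that is renewed whenever it follows a translate of a fixed contracting axis. Up to conjugation, a non-contracting element is a single step of such a trajectory. Only one step is in progress at a given time, and this yields Theorem \ref{ThmA}. For Theorem \ref{ThmB}(2), suppose that non-contracting elements are frequent at all radii in a set $B$. Then the number of returns to the orbit at times in $B$ has a bounded exponential moment. If $B$ has positive upper density, averaging over its translates gives a bound on the number of all returns, and this bound is incompatible with divergence.

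\subsection{Related works on the genericity problem}
Later counting results for proper actions with a contracting element, such as \cite{GY,HY}, assume purely exponential growth or more. In a different direction, Choi \cite{Choi1,Choi2} proved that Morse elements are generic in every word metric on an acylindrically hyperbolic group, and Ding and Yang \cite{DY} obtained an exponential rate. Word metrics come from cocompact actions, where $u(n)\succ1$ by submultiplicativity. We add nothing to those results, nor to the statistically convex-cocompact half of Yang's theorem. For divergent actions, Coulon \cite{Coulon} showed that the Patterson--Sullivan measure is carried by the contracting limit set. That is an analogue of Theorem \ref{ThmB}(2) on the boundary; it does not address the uniform measure on a given ball.

Convergent geometrically finite groups were constructed by Dal'bo, Otal and Peign\'e \cite{DOP}, and orbits in infinite measure were counted in \cite{DPPS,PTV,Vidotto} for particular families of cusps. In the convergent examples of \cite{PTV}, the group grows like one of its parabolic subgroups, so the failure of genericity for some convergent actions can be read off from that work. Under purely exponential growth, \eqref{MainEQ} becomes $\sum_{h\in\NC}|h|e^{-\omega|h|}<\infty$. For parabolic subgroups this is the finiteness condition of \cite{DOP}; see also \cite{Y3}.

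For a genuine renewal process, the analogue of \eqref{MainEQ} is an inequality of Erickson \cite{Erickson}. The threshold $1/2$, and exceptional sets of density zero below it, appear in the strong renewal theorem of Garsia and Lamperti \cite{GL} for regularly varying laws. Laws with sparse spikes, as in Theorem \ref{ThmC}(1), are a classical source of counterexamples there \cite{Williamson}. In our setting there is no Markov structure and no regular variation, and lengths add only up to a bounded error. Our geometric tools are variants of those in \cite{Y1,Y2}, where the case $n=1$ of \eqref{MainEQ} is implicit.

Section \ref{Sec2} collects the preliminary material. In Section \ref{Sec3} we prove Theorems \ref{ThmA} and \ref{ThmB}(1), and in Section \ref{Sec4} we prove Theorem \ref{ThmB}(2). Both sections use Proposition \ref{AlmostGeod}, which is established in Section \ref{Sec5}. The examples are built in Section \ref{Sec6}.

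\section{Preliminaries}\label{Sec2}

\subsection{Notations and conventions}
For $r\in\mathbb R$, put $\beta(r)=\sharp N(o,r)$ and $\beta_{\NC}(r)=\sharp(N(o,r)\cap\NC)$. Both vanish for $r<0$. The closed ball of radius $r$ about $x\in\Y$ is $B(x,r)$. It contains $go$ for at most $\beta(2r)$ elements $g$.

Geodesics are parametrized by arc length. For each $g\in G$ we fix a geodesic $\gamma_g\colon[0,|g|]\to\Y$ from $o$ to $go$. A geodesic $\gamma$ \emph{passes $D$-close to $z_1,\dots,z_k$ in order} if there are times $s_1\le\dots\le s_k$ with $d(\gamma(s_i),z_i)\le D$.

For a closed set $X$, let $\pi_X(z)$ be the set of points of $X$ nearest to $z$, and let $\proj_X(z,z')=\diam(\pi_X(z)\cup\pi_X(z'))$. The function $\proj_X$ satisfies the triangle inequality.

\subsection{Contracting elements}
\begin{defn}
Let $C\ge1$. A closed set $X$ is \emph{$C$-contracting} if $\diam\pi_X(\gamma)\le C$ for every geodesic $\gamma$ with $d(\gamma,X)\ge C$. An element $g$ is \emph{contracting} if $n\mapsto g^no$ is a quasi-isometric embedding of $\mathbb Z$ with contracting image.
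\end{defn}

\begin{lem}\label{Proj}
Let $X$ be $C$-contracting, $\theta=4C$, $x\in\pi_X(z)$ and $x'\in\pi_X(z')$.
\begin{enumerate}
\item We have $d(x,x')\le d(z,z')+\theta$.
\item If $d(x,x')>\theta$, then every geodesic from $z$ to $z'$ passes $\theta$-close to $x,x'$ in order.
\end{enumerate}
\end{lem}
\begin{proof}
If a geodesic $[z,z']$ has distance at least $C$ from $X$, then $d(x,x')\le C$. Otherwise, let $q,q'$ be its first and last points within $C$ of $X$. Either $q=z$, or the projection of $[z,q]$ has diameter at most $C$. In both cases $d(q,x)\le2C$. Likewise $d(q',x')\le2C$, and both assertions follow.
\end{proof}

Fix a contracting element $f\in G$. We use the following standard facts; see \cite{Y1} and \cite[\S2.2 and Lemma 3.3]{Y2}.

\begin{prop}\label{Standard}
\leavevmode
\begin{enumerate}
\item A closed set at finite Hausdorff distance from a contracting set is contracting.
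\item The element $f$ lies in a maximal virtually cyclic subgroup $E(f)$. The axis $A=E(f)o$ is contracting, and the sets $\pi_A(gA)$, $g\notin E(f)$, have uniformly bounded diameter.
\item For every $r$ there is $r'$ such that any geodesic with endpoints within $r$ of $A$ stays within $r'$ of $A$ and is $r'$-contracting.
\end{enumerate}
\end{prop}

Let $\mathbb X=\{gA:g\in G\}$. By Lemma \ref{Proj} and Proposition \ref{Standard}, we can fix $C\ge1$ with the following properties.
\begin{itemize}
\item[(A1)] $A$ is $C$-contracting, and $\diam\pi_A(gA)\le C$ for $g\notin E(f)$.
\item[(A2)] If $X\in\mathbb X$ and $\proj_X(z,z')>C$, then every geodesic $[z,z']$ has a $C$-contracting subsegment of length at least $\proj_X(z,z')-C$ that stays within $C$ of $X$.
\end{itemize}
From now on $\theta=4C$. The next notion is a variant of one in \cite{Y1}.

\begin{defn}
An element $v$ is \emph{$K$-barrier-free} if $\proj_X(o,vo)\le K$ for all $X\in\mathbb X$.
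\end{defn}

\subsection{Chains of contracting sets}
We begin with a form of Behrstock's inequality \cite{Behrstock}.

\begin{lem}\label{Behr}
Let $X,X'$ be $C$-contracting, with $\pi_X(X')\subset B(y,\tau)$ and $\pi_{X'}(X)\subset B(x',\tau)$. Then every $z\in\Y$ satisfies
$$\pi_X(z)\subset B(y,\tau+2\theta)\qquad\text{or}\qquad\pi_{X'}(z)\subset B(x',\tau+2\theta).$$
\end{lem}
\begin{proof}
Suppose that $x\in\pi_X(z)$ lies outside $B(y,\tau+2\theta)$, and let $z'\in\pi_{X'}(z)$. Since $\pi_X(z')\subset B(y,\tau)$, Lemma \ref{Proj}(2) gives a point $q\in[z,z']$ within $\theta$ of $x$. We have $z'\in\pi_{X'}(q)$. By Lemma \ref{Proj}(1), $z'$ is within $2\theta$ of $\pi_{X'}(x)\subset B(x',\tau)$.
\end{proof}

Chains will play the role of the admissible paths of \cite{Y1} and of the aligned sequences of \cite{Choi1}.

\begin{defn}
Let $\tau>0$ and $D=\tau+3\theta$. A \emph{$\tau$-chain} is a finite or infinite sequence of $C$-contracting sets $X_i$, with points $x_i,y_i\in X_i$, such that $d(x_i,y_i)\ge4D$ and
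$$\pi_{X_i}(X_{i-1})\subset B(x_i,\tau),\qquad\pi_{X_i}(X_{i+1})\subset B(y_i,\tau)$$
whenever these sets are defined. A point $z$ is \emph{before} $X_i$ if $\pi_{X_i}(z)\subset B(x_i,\tau+2\theta)$, and \emph{after} $X_i$ if $\pi_{X_i}(z)\subset B(y_i,\tau+2\theta)$.
\end{defn}

\begin{lem}\label{Chain}
In a $\tau$-chain, a point before $X_i$ is before $X_j$ for all $j>i$, and a point after $X_i$ is after $X_j$ for all $j<i$. If $z$ is before $X_1$ and $z'$ is after $X_k$, then every geodesic from $z$ to $z'$ passes $D$-close to $x_1,y_1,\dots,x_k,y_k$ in order.
\end{lem}
\begin{proof}
No point is both before and after $X_i$. By Lemma \ref{Behr}, every point is after $X_i$ or before $X_{i+1}$. This gives the first assertion.

In the second, $z'$ is therefore after $X_1$. By Lemma \ref{Proj}(2), the geodesic passes $D$-close to $x_1,y_1$ in order, and the second of the two points obtained is within $\theta$ of $X_1$. This point is before $X_2$ by Lemma \ref{Proj}(1). We apply induction to the rest of the geodesic.
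\end{proof}

\subsection{Extension of elements and growth of balls}
Call $h\in G$ \emph{$\tau$-transverse} if $\pi_A(hA)\cup\pi_A(h^{-1}A)\subset B(o,\tau)$. The next two lemmas are a version of Yang's extension lemma \cite{Y1}; compare also \cite[\S3]{AC}.

\begin{lem}\label{Transverse}
There are $\tau>0$ and a finite set $F\subset G$ such that, for every $g\in G$, the set $FgF$ contains a $\tau$-transverse element $\tilde g$.
\end{lem}
\begin{proof}
Fix $a\notin E(f)$. By (A1), $a$ is $\tau_0$-transverse for some $\tau_0$. Lemma \ref{Behr}, applied to $A$ and $a^{-1}A$, shows that for each $z$ one of $\pi_A(z)$ and $\pi_A(az)$ lies in $B(o,\tau_0+2\theta)$. Choose $b,b'\in\{1,a\}$ so that $bgo$ and $b'g^{-1}o$ both project into this ball, and let $h=bgb'^{-1}$. By Lemma \ref{Proj}(1),
$$\pi_A(h^{\pm1}o)\subset B(o,\tau_1),\qquad\text{where }\tau_1=\tau_0+3\theta+|a|.$$
If $h\notin E(f)$, then $h$ is $(\tau_1+C)$-transverse by (A1). If $h\in E(f)$, then $|h|\le\tau_1$. This happens for only finitely many $g$, and for these we take $\tilde g=a$.
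\end{proof}

Fix this $\tau$ and $D=\tau+3\theta$, and say \emph{transverse} for $\tau$-transverse. The map $g\mapsto\tilde g$ has fibres of bounded size and changes lengths by a bounded amount. By Lemma \ref{Proj}(1), it sends $K$-barrier-free elements to $K'$-barrier-free elements, where $K'$ depends only on $K$.

\begin{lem}\label{Glue}
Let $w\in\langle f\rangle$ with $|w|\ge4D$, and let $h_0,\dots,h_k$ be transverse. Put $g=h_0wh_1\cdots wh_k$ and $g_i=h_0wh_1\cdots wh_{i-1}$. Then $\gamma_g$ passes $D$-close to $g_1o,g_1wo,\dots,g_ko,g_kwo$ in order.
\end{lem}
\begin{proof}
The sets $X_i=g_iA$, with $x_i=g_io$ and $y_i=g_iwo$, form a $\tau$-chain. The point $o$ is before $X_1$, and $go$ is after $X_k$. Apply Lemma \ref{Chain}.
\end{proof}

The following estimates are essentially those of \cite{Y1}.

\begin{lem}\label{Growth}
There is $c>0$ such that, for all $r,r'\in\mathbb R$,
$$2\beta(r)\le\beta(r+c),\qquad\sum_{j\ge0}\beta(r-j)\le\beta(r+c),\qquad\beta(r)\beta(r')\le\beta(r+r'+c).$$
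Moreover, $\beta(r)\le e^{\omega(r+c)}$ and $\log\beta(n)=\omega n+o(n)$.
\end{lem}
\begin{proof}
Fix $w$ as in Lemma \ref{Glue}, and let $S_m=N(o,m)\setminus N(o,m-1)$. For $g\in S_m$ and $g'\in N(o,r)$, put $x=\tilde gw\tilde g'$. Then $\tilde go$ is within $D$ of a point $\gamma_x(s)$ with $|s-m|$ bounded. So $x$ and $m$ determine $(g,g')$ up to boundedly many choices, and
$$\sharp S_m\cdot\beta(r)\prec\beta(m+r+c_0)$$
for a constant $c_0$. Since $\omega>0$, the numbers $\sharp S_m$ are unbounded. This gives the first inequality.

The first inequality implies $\sum_{j\ge0}\beta(r-j)\prec\beta(r)$. It also allows any constant factor in front of $\beta$ to be traded for a shift of the argument. The second inequality follows, and the third is obtained by summing the display over $m\le\lceil r'\rceil$. Finally, the third gives $\beta(r)^k\le\beta(k(r+c))$ for $k\ge1$, which implies the last two assertions.
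\end{proof}

\section{Counting non-contracting elements}\label{Sec3}

\subsection{Two propositions}
Let $\mathcal V$ be the set of $50\theta$-barrier-free elements. The first proposition is a version of \cite[Theorem 3.1 and Proposition 4.4]{Y2}. Section \ref{Sec5} gives a direct proof that does not use projection complexes.

\begin{prop}[Almost geodesic form]\label{AlmostGeod}
Every $h\in\NC$ can be written as $h=kvk^{-1}$, with $k\in G$, $v\in\mathcal V$ and $2|k|+|v|\le|h|+12\theta$.
\end{prop}

The second says that essentially one barrier-free step is in progress at any time $t$. For $t\ge0$, let
$$\mathcal S_t=\{(g,v)\in G\times\mathcal V:\ |g|\le t\le|g|+|v|\}.$$

\begin{prop}[Renewal inequality]\label{Renewal}
There is $c_1>0$ such that, for all $t\ge0$ and $r\in\mathbb R$,
$$\sum_{(g,v)\in\mathcal S_t}\beta(r-|g|-|v|)\le\beta(r+c_1).$$
\end{prop}
\begin{proof}
Choose $K'$ so that $\tilde v$ is $K'$-barrier-free for all $v\in\mathcal V$. Choose $w\in\langle f\rangle$ with $|w|>K'+8D$.

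\begin{claim}
Let $a,b\in G$ and $v\in\mathcal V$. No geodesic passes $D$-close to $ao,\,bo,\,bwo,\,a\tilde vo$ in order.
\end{claim}
Suppose that one does, at times $s\le p\le q\le s'$. With $X=bA$, we have
$$s'-s-2D\le|\tilde v|\le d(ao,X)+\proj_X(ao,a\tilde vo)+d(X,a\tilde vo)\le(p-s)+K'+(s'-q)+4D.$$
Thus $|w|-2D\le q-p\le K'+6D$, against the choice of $w$. This proves the Claim.

The sum in the proposition counts the triples $(g,v,g')$ with $(g,v)\in\mathcal S_t$ and $|g|+|v|+|g'|\le r$. Send such a triple to
$$x=\tilde g\,w\,\tilde v\,w\,\tilde g'.$$
Then $|x|-r$ is bounded above. By Lemma \ref{Growth}, it suffices to bound the fibres of this map independently of $t$ and $r$.

Fix $x$. For each triple in its fibre, Lemma \ref{Glue} gives times $s_1\le s_2\le s_3\le s_4$ at which $\gamma_x$ is within $D$ of
$$\tilde go,\qquad\tilde gwo,\qquad\tilde gw\tilde vo,\qquad\tilde gw\tilde vwo.$$
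Both $s_2-s_1$ and $s_4-s_3$ are at most $L=|w|+2D$. The times $s_2$ and $s_3$ differ from $|g|$ and $|g|+|v|$ by bounded amounts. Hence there is a constant $L'$ with
$$s_2\le t+L',\qquad s_3\ge t-L'.$$

Take a second triple in the fibre, with times $s_i'$. If $s_2+L<s_2'<t-L'$, then $[s_1',s_2']\subset[s_2,s_3]$, which the Claim forbids. So the values of $s_2$ below $t-L'$ lie in one interval of length $L$, and its other values lie in $[t-L',t+L']$. Similarly, if $t+L'<s_3'<s_3-L$, then $[s_3',s_4']\subset[s_2,s_3]$, which is again forbidden. So $s_3$ is also confined to two intervals of bounded length.

It follows that there are boundedly many possibilities for $\tilde gw$ and for $\tilde gw\tilde v$. Together with $x$, these determine $\tilde g,\tilde v,\tilde g'$, and hence the triple up to boundedly many choices.
\end{proof}

\subsection{Proofs of Theorems \ref{ThmA} and \ref{ThmB}(1)}

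\begin{proof}[Proof of Theorem \ref{ThmA}]
For $s>\omega$, the integral $\int_{\mathbb R}\beta(r)e^{-sr}\,dr$ is finite and positive. Multiply the renewal inequality by $e^{-sr}$, integrate over $r$, and cancel this integral. Letting $s$ decrease to $\omega$, we obtain
\begin{equation}\label{StEQ}
\sum_{(g,v)\in\mathcal S_t}e^{-\omega(|g|+|v|)}\le e^{\omega c_1}\qquad(t\ge0).
\end{equation}
With $t=0$, this shows that $\sum_{v\in\mathcal V}e^{-\omega|v|}<\infty$.

Now integrate \eqref{StEQ} over $t\in[0,2n]$. A pair $(g,v)$ with $|g|\le n$ belongs to $\mathcal S_t$ throughout a subinterval of length $\min\{|v|,n\}$. Therefore
$$\PP(n)\sum_{v\in\mathcal V}\min\{|v|,n\}\,e^{-\omega|v|}\le2n\,e^{\omega c_1}.$$
Write each $h\in\NC$ as in Proposition \ref{AlmostGeod}. Since $|h|\le2|k|+|v|\le|h|+12\theta$, we get
$$\sum_{h\in\NC}\min\{|h|,n\}e^{-\omega|h|}\prec\sum_{k\in G}\sum_{v\in\mathcal V}\big(2|k|+\min\{|v|,n\}\big)e^{-2\omega|k|}e^{-\omega|v|}\prec1+\frac n{\PP(n)}.$$
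Here we used that $\sum_k(1+|k|)e^{-2\omega|k|}$ converges. By Lemma \ref{Growth}, $\PP(n)\prec n$, so \eqref{MainEQ} follows.

Each $h\in\NC$ with $n/2\le|h|\le n$ contributes at least $\frac n2e^{-\omega n}$ to \eqref{MainEQ}. The shorter elements number at most $\beta(n/2)\prec e^{\omega n}/n$. This proves \eqref{BallEQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(1)]
By \eqref{BallEQ},
$$\nu(n)\prec\frac1{u(n)\,\PP(n)}.$$
Recall that $\PP(n)\asymp\sum_{j\le n}u(j)$. If $\sqrt n\,u(n)\to\infty$, then $\PP(n)/\sqrt n\to\infty$, so $\nu(n)\to0$. If $u(n)\succ n^{\alpha-1}$, then $\PP(n)\succ n^\alpha$, so $\nu(n)\prec n^{1-2\alpha}$. If $u(n)\asymp1$, then the right side of \eqref{MainEQ} is bounded. Letting $n\to\infty$ there gives
\[\sum_nn\,\nu(n)\asymp\sum_{h\in\NC}\sum_{n\ge|h|}ne^{-\omega n}\prec\sum_{h\in\NC}(1+|h|)e^{-\omega|h|}<\infty.\qedhere\]
\end{proof}

The next section needs a comparison of $\NC$ with the balls themselves.

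\begin{lem}\label{Convolution}
There is $c_2>0$ such that $\sum_{m\in\mathbb Z}\beta_{\NC}(m)\,\beta(n-m)\le\beta(n+c_2)$ for all $n$.
\end{lem}
\begin{proof}
Put $c_3=c_1+12\theta$. We apply Proposition \ref{AlmostGeod}, then Proposition \ref{Renewal} with $t=0$ and $g=1$, and then Lemma \ref{Growth}:
\begin{align*}
\sum_{h\in\NC}\beta(r-|h|)&\le\sum_{k\in G}\sum_{v\in\mathcal V}\beta(r+12\theta-2|k|-|v|)\le\sum_{k\in G}\beta(r+c_3-2|k|)\\
&\le\sum_{j\ge0}\beta(j+1)\,\beta(r+c_3-2j)\le\beta(r+c_3+2c+1).
\end{align*}
The sum in the statement equals $\sum_{h\in\NC}\sum_{m\ge|h|}\beta(n-m)$. By Lemma \ref{Growth}, this is at most $\sum_{h\in\NC}\beta(n+c-|h|)$.
\end{proof}

\section{Genericity at almost every radius}\label{Sec4}

In this section the action is divergent. We enlarge $c$ to an integer that serves in both Lemma \ref{Growth} and Lemma \ref{Convolution}.

\subsection{Returns to the orbit}
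For $g\in G$, define
$$T(g)=\{t\in\mathbb Z\cap[0,|g|]:\ d(\gamma_g(t),Go)\le D+1\},\qquad Z(g)=\sharp T(g).$$
Fix an integer $\Delta\ge2D+2$, and let $0\le t_1<\dots<t_k\le r$ be integers. If these belong to $T(g)$, then choosing an orbit point near each $\gamma_g(t_i)$ writes $g$ as a product of $k+1$ elements. Hence
\begin{equation}\label{CutEQ}
\sharp\{g\in N(o,r):t_1,\dots,t_k\in T(g)\}\le\beta(t_1+\Delta)\,\beta(t_2-t_1+\Delta)\cdots\beta(r-t_k+\Delta).
\end{equation}

Divergence is used only in the following lemma.

\begin{lem}\label{Pressure}
For every $\lambda>1$,
$$\liminf_{R\to\infty}\frac1R\log\sum_{g\in N(o,R)}\lambda^{Z(g)}e^{-\omega|g|}>0.$$
\end{lem}
\begin{proof}
Fix $w$ as in Lemma \ref{Glue}, and a transverse element $a$. Let $H_J$ be the set of transverse elements in $N(o,J)$. By divergence and Lemma \ref{Transverse}, the sum $Q_J=\sum_{h\in H_J}e^{-\omega|h|}$ tends to infinity with $J$.

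For $h_0,\dots,h_{k-1}\in H_J$, put $g=h_0wh_1\cdots h_{k-1}wa$. By Lemma \ref{Glue}, $\gamma_g$ is within $D$ of the points $g_io$ at times $s_1<\dots<s_k$. Consecutive times differ by at least $|w|-2D>1$. So the integers $t_i=\lfloor s_i\rfloor$ form a $k$-element subset of $T(g)$, and $d(\gamma_g(t_i),g_io)\le D+1$. Given $g$ and this subset, there are at most $\beta(\Delta)$ choices for each $g_i$, and the $g_i$ determine the $h_i$.

We have $|g|\le\sum|h_i|+k|w|+|a|\le R_k$, where $R_k=k(J+|w|)+|a|$. Since $\lambda^Z\ge(\lambda-1)^k\binom Zk$, it follows that
$$\sum_{g\in N(o,R_k)}\lambda^{Z(g)}e^{-\omega|g|}\ge e^{-\omega|a|}\left(\frac{(\lambda-1)\,e^{-\omega|w|}\,Q_J}{\beta(\Delta)}\right)^k.$$
Choose $J$ so that the fraction is at least $2$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}(2)}
By a diagonal argument, it suffices to prove that $\{n:\nu(n)\ge\varepsilon\}$ has density zero for every $\varepsilon>0$. Suppose that one of these sets has positive upper density. Put $c'=c+\Delta$.

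\medskip\noindent\textbf{Step 1. Removing the shift.}
The terms of the sum
$$\sum_{n=0}^N\log\frac{\beta(n+c')}{\beta(n)}\le c'\log\beta(N+c')$$
are non-negative. So for $\Lambda_0>1$, the set of $n$ with $\beta(n+c')>\Lambda_0\beta(n)$ has upper density at most $c'\omega/\log\Lambda_0$. For large $\Lambda_0$, the set
$$B=\{n+c':\ \nu(n)\ge\varepsilon\ \text{ and }\ \beta(n+c')\le\Lambda_0\beta(n)\}$$
therefore has upper density greater than $2\delta$, for some $\delta>0$.

Let $\Lambda=\Lambda_0/\varepsilon$. For $m\in B$ we have $\beta(m)\le\Lambda\beta_{\NC}(m-c')$. Lemma \ref{Convolution} then gives, for every integer $n$,
\begin{equation}\label{BEQ}
\sum_{m\in B}\beta(m)\,\beta(n-m+\Delta)\le\Lambda\sum_{j\in\mathbb Z}\beta_{\NC}(j)\,\beta(n-c-j)\le\Lambda\beta(n).
\end{equation}

\medskip\noindent\textbf{Step 2. Returns at times in a translate of $B$.}
For integers $\sigma,r\ge0$, let
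$$Z_\sigma(g)=\sharp\{t\in T(g):t+\sigma+c'\in B\},\qquad n=r+\sigma+c'.$$
Multiply \eqref{CutEQ} by $\beta(\sigma)$, and substitute $m_i=t_i+\sigma+c'$. By Lemma \ref{Growth}, $\beta(\sigma)\beta(t_1+\Delta)\le\beta(m_1)$. So for $k\ge1$,
$$\beta(\sigma)\sum_{g\in N(o,r)}\binom{Z_\sigma(g)}k\le\sum_{m_1,\dots,m_k\in B}\beta(m_1)\,\beta(m_2-m_1+\Delta)\cdots\beta(n-m_k+\Delta).$$
Summing over $m_1,\dots,m_k$ in turn and using \eqref{BEQ}, we bound the right side by $\Lambda^k\beta(n)$. The resulting estimate also holds for $k=0$, by Lemma \ref{Growth}. Put $\eta=1/(2\Lambda)$, multiply by $\eta^k$, and sum over $k$:
\begin{equation}\label{MomentEQ}
\sum_{g\in N(o,r)}(1+\eta)^{Z_\sigma(g)}\le\frac{2\,\beta(r+\sigma+c')}{\beta(\sigma)}.
\end{equation}

\medskip\noindent\textbf{Step 3. Averaging over the translates.}
There are arbitrarily large $N$ with $\sharp(B\cap[0,N))\ge2\delta N$. For such an $N$, let $R=\lfloor\delta N\rfloor-c'$. For each integer $t\in[0,R]$, at least $\delta N$ integers $\sigma\in[0,N)$ satisfy $t+\sigma+c'\in B$. Hence
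$$\frac1N\sum_{\sigma=0}^{N-1}Z_\sigma(g)\ge\delta Z(g)\qquad\text{for }g\in N(o,R).$$
Let $\lambda=(1+\eta)^\delta>1$. Jensen's inequality and \eqref{MomentEQ} give, for integers $0\le r\le R$,
$$\sum_{g\in N(o,r)}\lambda^{Z(g)}\le2\max_{0\le\sigma<N}\frac{\beta(r+\sigma+c')}{\beta(\sigma)}\le e^{\omega r+o(N)}.$$
The error is uniform in $r$, because $\log\beta(n)=\omega n+o(n)$. Splitting $N(o,R)$ into annuli of width one, we obtain
$$\sum_{g\in N(o,R)}\lambda^{Z(g)}e^{-\omega|g|}\le e^{o(N)}.$$
Since $R\asymp N$, this contradicts Lemma \ref{Pressure}.\qed

\section{Almost geodesic decomposition}\label{Sec5}

We first give a criterion for an element to be contracting; compare \cite[\S2.3]{Y2}. In this lemma, $\tau$ is arbitrary and $D=\tau+3\theta$.

\begin{lem}\label{Criterion}
If the sets $X_i=g^iX$, with points $x_i=g^ix$ and $y_i=g^iy$ for $i\in\mathbb Z$, form a $\tau$-chain, then $g$ is contracting.
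\end{lem}
\begin{proof}
Lemma \ref{Chain} gives $d(x_0,x_{m+1})\ge2Dm$ for $m\geq 1$, so $i\mapsto x_i$ is a quasi-isometric embedding. By Proposition \ref{Standard}(1), it remains to show that $\Omega=\{x_i:i\in\mathbb Z\}$ is contracting. Choose $m\ge1$ so that $d(x_i,x_j)>2D+2d(x,y)$ whenever $|i-j|\ge m$.

Let $x_j\in\pi_\Omega(z)$. We claim that
$$\pi_{X_i}(z)\subset B(x_i,D)\ \text{ for }i\ge j+m,\qquad\pi_{X_i}(z)\subset B(y_i,D)\ \text{ for }i\le j-m.$$
Indeed, $x_j$ is before $X_i$ in the first case and after $X_i$ in the second. If the claim fails, Lemma \ref{Proj}(2) gives a point $q\in[z,x_j]$ within $D$ of $x_i$ or of $y_i$. Since $x_j\in\pi_\Omega(q)$, we have $d(q,x_j)\le d(q,x_i)\le D+d(x,y)$. This contradicts the choice of $m$.

Now suppose that $x_{j'}\in\pi_\Omega(z')$ with $j'\ge j+2m$, and let $i=j+m$. By the claim, the projections of $z$ and $z'$ to $X_i$ are at least $2D>\theta$ apart. So every geodesic $[z,z']$ comes within $D+\theta$ of $x_i$. Consequently, a geodesic at distance more than $D+\theta$ from $\Omega$ has a projection of diameter at most $2m\,d(x,gx)$.
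\end{proof}

\begin{proof}[Proof of Proposition \ref{AlmostGeod}]
Let $h\in\NC$, $n=|h|$ and $\gamma=\gamma_h$. The path $\bar\gamma(t)=h^{-1}\gamma(n-t)$ is a geodesic from $o$ to $h^{-1}o$. Let $I$ be the set of $t\in[0,n/2]$ for which some $k\in G$ satisfies
$$d(ko,\gamma(t))\le3\theta\qquad\text{and}\qquad d(ko,\bar\gamma(t))\le3\theta.$$
This set contains $0$, and it is closed because the action is proper. Let $t_0=\max I$, take a corresponding $k$, and put $v=k^{-1}hk$. The points $ko$ and $hko$ are within $3\theta$ of $\gamma(t_0)$ and $\gamma(n-t_0)$ respectively. Therefore
$$2|k|+|v|\le2(t_0+3\theta)+(n-2t_0+6\theta)=n+12\theta.$$

Suppose that $v\notin\mathcal V$, so that $\proj_X(ko,hko)>50\theta$ for some $X\in\mathbb X$. By Lemma \ref{Proj}(1),
$$\proj_X\big(\gamma(t_0),\gamma(n/2)\big)+\proj_X\big(\gamma(n/2),\gamma(n-t_0)\big)>42\theta.$$
Replacing $(h,\gamma,X)$ by $(h^{-1},\bar\gamma,h^{-1}X)$ exchanges the two terms and does not change $I$. So we may assume that the first term exceeds $21\theta$. By (A2), there is a $C$-contracting segment
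$$\alpha=\gamma([s,s']),\qquad t_0\le s<s'\le n/2,\qquad s'-s\ge20\theta,$$
that stays within $C$ of $Go$. Put $x=\gamma(s)$ and $y=\gamma(s')$. Then $\pi_\alpha(o)=\{x\}$ and $\pi_\alpha(ho)=\{y\}$.

We first show that $\pi_\alpha(h^{-1}\alpha)\subset B(x,\theta)$. Let $z\in h^{-1}\alpha\subset\bar\gamma$, and suppose that $\gamma(t)\in\pi_\alpha(z)$ with $t>s+\theta$. By Lemma \ref{Proj}(2), some point $\bar\gamma(t')$ is within $\theta$ of $\gamma(t)$. Both geodesics start at $o$, so $|t-t'|\le\theta$ and $d(\gamma(t),\bar\gamma(t))\le2\theta$. As $\gamma(t)$ is within $C$ of $Go$, we get $t\in I$. This contradicts the maximality of $t_0$.

Next we show that $\pi_\alpha(h\alpha)\subset B(y,\theta)$. Let $z\in h\alpha$, so that $d(z,ho)\le s'\le n/2$. Suppose that $\gamma(t)\in\pi_\alpha(z)$ with $t<s'-\theta$. By Lemma \ref{Proj}(2), a geodesic $[z,ho]$ comes within $\theta$ of $\gamma(t)$. Then $d(z,ho)\ge n-t-\theta>n/2$, a contradiction.

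Since $d(x,y)\ge16\theta$, the sets $h^i\alpha$, with the points $h^ix$ and $h^iy$, form a $\theta$-chain. By Lemma \ref{Criterion}, $h$ is contracting, contrary to our assumption. Hence $v\in\mathcal V$.
\end{proof}

\section{Examples}\label{Sec6}

This section proves Theorem \ref{ThmC}.

\subsection{A family of actions}
Take an integer $\ell\ge1$ and a sequence $(a_n)_{n\ge0}$ such that $a_0=1$, $a_n$ is an even integer for $n\ge1$, and $a_{n+1}\ge2a_n$ for all $n$. Then $R_n=(a_1+\dots+a_n)/2$ satisfies $R_{n+1}\ge2R_n$.

We use a variant of the combinatorial horoball of \cite{GM}. Its vertices are the pairs $(j,i)$ with $j\in\mathbb Z$ and $i\ge1$. Join $(j,i)$ to $(j,i+1)$ by an edge of length $1/2$, and join $(j,i)$ to $(j',i)$ by an edge of length $1$ if $0<|j-j'|\le R_i$. Suppose that a path from $(0,1)$ to $(j,1)$ has highest level $i$ and uses $m\ge1$ horizontal edges. Its length is at least $i+m-1$, and $|j|\le mR_i\le R_{i+m-1}$. It follows that, for $j\ne0$, the distance from $(0,1)$ to $(j,1)$ is the least $n$ with $R_n\ge|j|$.

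Let $G=\langle p\rangle*\langle s\rangle\cong\mathbb Z*\mathbb Z_2$. Attach a horoball to each coset $g\langle p\rangle$ along its lowest level, and join $g$ to $gs$ by one edge of length $\ell$. The result is a locally finite metric graph $\Y$ on which $G$ acts properly. Take $o=1$. Exactly $a_n$ elements of $\langle p\rangle$ have length $n$. None of them is contracting, because $|p^j|=O(\log|j|)$ as $|j|\to\infty$.

Every $s$-edge separates $\Y$. So the line labelled $\cdots psps\cdots$ is a geodesic, and any path disjoint from it projects into a single edge of it. Thus $ps$ is contracting. For the same reason, lengths add along the normal form of the free product. With $\mathcal A(x)=\sum a_nx^n$ and $\Phi(x)=x^\ell(\mathcal A(x)-1)$, this gives
\begin{equation}\label{SeriesEQ}
\sum_{g\in G}x^{|g|}=\mathcal A+\frac{x^\ell\mathcal A^2}{1-\Phi}=\frac{(1+x^\ell)\,\mathcal A}{1-\Phi}.
\end{equation}

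\subsection{Convergent actions}
\begin{proof}[Proof of Theorem \ref{ThmC}(4)]
Convolve $\phi(n)+n^{-2}$ with $(2^{-n})_{n\ge0}$ and normalize. This gives a probability vector $(q_n)_{n\ge1}$ with $q_n\succ\phi(n)+n^{-2}$ and $q_{n+1}\ge q_n/2$. Put
$$b=\sum_{k\ge1}k^{-2}q^{*k}.$$
Then $b$ is summable, $b\ge q$ and $b_{n+1}\ge b_n/2$. Also $b*b\prec b$, because $\sum_{i+j=k}i^{-2}j^{-2}\prec k^{-2}$.

Let $a_n=2\lfloor4^nb_n/b_1\rfloor$ for $n\ge1$. Then $a_{n+1}\ge2a_n$ and $a_n\asymp4^nb_n$. Coefficient by coefficient, we have $x^\ell\mathcal A\le2^{-\ell}\mathcal A$, and $\mathcal A^2\le C_1\mathcal A$ with $C_1$ independent of $\ell$. Hence $\Phi\mathcal A\le2^{-\ell}C_1\mathcal A$. For large $\ell$, the series \eqref{SeriesEQ} is therefore bounded coefficientwise by
$$\frac{1+2^{-\ell}}{1-2^{-\ell}C_1}\,\mathcal A\le(1+\varepsilon)\mathcal A.$$
So $\langle p\rangle$ fills a proportion at least $1-\varepsilon$ of every ball. Finally, $\beta(n)\asymp4^nb_n$ and $n^{-2}\prec b_n\prec1$. Thus $\omega=\log4$ and $u(n)\asymp b_n\succ\phi(n)$.
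\end{proof}

\subsection{Divergent actions}
Now take $\ell=1$. Let $(\rho_m)_{m\ge1}$ be a probability vector with $\rho_1>0$ and $4^m\rho_m\in\mathbb Z$ for all $m$. Define
$$\mu_n=\sum_{m<n}2^{m-n}\rho_m,\qquad v=\sum_{k\ge0}\mu^{*k},\qquad a_n=4^{n+1}\mu_{n+1}\quad(n\ge1).$$
Then $\mu$ is a probability vector with support $\{2,3,\dots\}$, and $v$ is its renewal sequence. In particular $v_n\le1$. The numbers $a_n$ are even and $a_{n+1}\ge2a_n$. Since $\Phi(x)=\sum\mu_n(4x)^n$, the action has $\omega=\log4$ and is divergent.

Put $W_n=4^nv_n$, so that $(1-\Phi)^{-1}=\sum W_nx^n$. By \eqref{SeriesEQ}, the number of elements of length $n\ge1$ is $W_{n+1}+2W_n+W_{n-1}$. From $\mu_{n+1}\ge\mu_n/2$ we get $W_{n+1}\ge2W_n$ for $n\ge1$. Hence $W_{n+1}\le\beta(n)\le8W_{n+1}$ for $n\ge1$, and
\begin{equation}\label{DictEQ}
u(n)\asymp v_{n+1},\qquad\nu(n)\ge\frac{\mu_{n+1}}{8\,v_{n+1}}.
\end{equation}

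The integrality condition is easy to meet. Let $M\le1$, and let $\rho'$ be a non-negative sequence with sum at most $M-1/4$. Round each $\rho_m'$ down to a multiple of $4^{-m}$, and add the base $4$ expansion of the mass still needed to reach $M$. We call the result the \emph{rounding of $\rho'$ to mass $M$}. Its first term is positive, and its $m$th term differs from $\rho_m'$ by at most $3\cdot4^{-m}$.

\begin{proof}[Proof of Theorem \ref{ThmC}(1)]
Let $\rho^0$ be the rounding to mass $2/3$ of a small multiple of $m^{-1-\alpha}$. Put $N_k=\lceil4^{k/\alpha}\rceil$ and
$$\rho=\rho^0+\sum_{k\ge1}4^{-k}\delta_{m_k},$$
where the integers $m_k\in(N_k,2N_k]$ will be chosen below. Uniformly in their choice,
$$\mu_n\succ n^{-1-\alpha}\quad(n\ge2),\qquad\sum_{j>n}\mu_j\asymp n^{-\alpha}.$$

Let $S_k$ be a sum of $k$ independent steps with law $\mu$, and let $V(n)=\sum_{j\le n}v_j=\sum_k\mathbb P(S_k\le n)$. We have
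$$\mathbb P(S_k\le n)\le\mathbb P(S_1\le n)^k,\qquad\mathbb P(S_k>n)\le\frac kn\,\mathbb E\min\{S_1,n\}\prec kn^{-\alpha}.$$
These give $V(n)\asymp n^\alpha$. A path to $n$ has at most one step of size at least $2n/3$, so
$$v_n\ge\sum_{i,i'\le n/6}v_i\,\mu_{n-i-i'}\,v_{i'}\succ n^{-1-\alpha}\,V(n/6)^2\succ n^{\alpha-1}.$$
By \eqref{DictEQ}, $u(n)\succ n^{\alpha-1}$ and $\PP(n)\asymp n^\alpha$.

We now choose the $m_k$ inductively. Let $v'$ be the sequence obtained in the same way as $v$ from $\rho^0+\sum_{i<k}4^{-i}\delta_{m_i}$. Then $v'\le v$ however the remaining choices are made, so $\sum_{j\le2N_k+1}v_j'\prec N_k^\alpha$. We can thus choose $m_k\in(N_k,2N_k]$ with $v'_{m_k+1}\prec N_k^{\alpha-1}$. We then have
$$\mu_{m_k+1}\ge4^{-k}/2\asymp m_k^{-\alpha},\qquad v_{m_k+1}=v'_{m_k+1}+4^{-k}/2\prec m_k^{\alpha-1},$$
where the last estimate uses $\alpha\ge1/2$. By \eqref{DictEQ}, $\nu(m_k)\succ m_k^{1-2\alpha}$.
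\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(2)]
Let $\rho$ be the rounding to mass $1$ of a small multiple of $\phi(m)+m^{-3}$. Then $\mu$ is aperiodic and has finite mean. By the renewal theorem \cite[Ch.~XIII]{Feller}, $v_n$ has a positive limit. So \eqref{DictEQ} gives $u(n)\asymp1$ and $\nu(n)\succ\mu_{n+1}\succ\phi(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(3)]
We build $\rho$ in blocks, starting from $\frac14\delta_1$. Suppose that the part built so far is finitely supported and has mass $1-\kappa<1$. The corresponding part of $\mu$ has an exponential tail and mass less than $1$. Hence its renewal sequence $v'$ decays exponentially.

Let $\eta\in(\kappa/4,\kappa/2]$ be a power of $2$. For a large integer $N$, put $L=\lceil\psi(N)\rceil$ and
$$\rho_m=\eta\,2^{m-N-1}\qquad(N-L\le m\le N).$$
Since $L=o(N)$, we can take $N$ so large that this block lies beyond the earlier ones, and that $4^m\rho_m\in\mathbb Z$ and $v'_{m+1}\le\rho_m$ throughout it. The block has mass between $\kappa/8$ and $\kappa/2$. So the construction continues indefinitely and yields a probability vector.

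Let $\mu'$ be the contribution of this block to $\mu$, and let $N-L\le n\le N$. Then $\mu'_{n+1-i}\le2^{-i}\rho_n$ for all $i\ge0$, and later blocks do not affect $v_{n+1}$. Since $(v*v)_i\le i+1$,
$$v_{n+1}\le v'_{n+1}+(v*\mu'*v)_{n+1}\le\rho_n+\rho_n\sum_{i\ge0}(i+1)2^{-i}=5\rho_n.$$
Also $\mu_{n+1}\ge\rho_n/2$. By \eqref{DictEQ}, $\nu(n)\ge1/80$.
\end{proof}

\end{document}
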